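\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ddef}[thm]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\fin}{end}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Generalized regularity and syzygies]{Generalized regularity by induction on syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be finitely generated graded modules over a standard graded
algebra $R$ over a field. Chardin and Divaani-Aazar proved that the regularity
defined by generalized local cohomology satisfies
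$$
\reg_R(M,N)=\reg(N)-\indeg(M).
$$
We derive this formula in a few lines from the long exact sequence of a free
cover of $M$. The same sequence gives the whole of their theorem over a local
base ring, including the index at which the regularity is attained, as well as
their formula for the initial degrees of Ext modules. No spectral sequence,
double complex or derived category is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo-Mumford regularity of a finitely generated graded module $N$
over a Noetherian standard graded ring $R$ is read off from its local cohomology
with support in $\fm:=R_+$:
$$
\reg(N):=\max_i\{a_i(N)+i\},\qquad\text{where } a_i(N):=\fin(H^i_\fm(N)).
$$

Herzog \cite{H} attached to a pair of modules the generalized local cohomology
modules $H^i_\fm(M,N):=\varinjlim_n\Ext^i_R(M/\fm^nM,N)$. Putting these in the
place of $H^i_\fm(N)$, Chardin and Divaani-Aazar obtained an invariant
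$\reg_R(M,N)$. Their main theorem \cite[2.15]{CD} says that, when $R_0$ is a field,
$$
(*)\qquad \reg_R(M,N)=\reg(N)-\indeg(M),
$$
and that this value is attained at every cohomological index where $\reg(N)$ is.
When $R_0$ is only local, with residue field $k$, it says that
$\reg_R(M,N)=\reg(N)+\reg_R(M,k)$ if the last term is finite, and it again
specifies an index.

The proof in \cite{CD} uses a triple complex to identify $H^\bullet_\fm(M,N)$
with the total cohomology of a double complex, and then follows the differentials
of a spectral sequence. Over a local base it also appeals to a result of Chardin
on the regularity of complexes \cite[5.1]{Ch}. Another approach over a field is
due to Nguyen \cite[Section 3]{N}. He works in the derived category and computes
the regularity of a bounded complex from $\Ext_R^\bullet(k,-)$, by a change of
rings argument. Together with a K\"unneth formula for Bass numbers, this yields
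$(*)$ when $\mathrm{RHom}_R(M,N)$ has bounded homology.

The purpose of this note is to show that one exact sequence suffices. Let $K$ be
the first syzygy of $M$. Over a field, $K$ begins at least one degree later than
$M$. This gives the inequality $\leq$ in $(*)$ by induction on the cohomological
index. The same inequality, applied to $K$, then gives the equality.

Section 2 carries out this argument. In Section 3 we run it along a minimal free
resolution and, with Nakayama's lemma as the only new ingredient, we prove all
five parts of \cite[2.15]{CD}. In Section 4 it gives the formula
\cite[3.2]{CD} for Ext modules, without the duality theorem for generalized local
cohomology from which that formula was deduced.

Shifting along syzygies is a classical way of comparing regularity with degrees
in a resolution. See R\"omer \cite{R} and, for an induction on the length of a
finite resolution, Kirkman, Won and Zhang \cite[2.8]{KWZ}. The degrees and indices
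in which we look for non zero classes are those found in \cite{CD} and \cite{Ch}.
What changes is the way these classes are produced.

\medskip

In all that follows, $R=R_0[R_1]$ is Noetherian, $(R_0,\fm_0,k)$ is local, and $M$
and $N$ are finitely generated graded $R$-modules with $N\neq0$. We write
$\indeg(Q)$ and $\fin(Q)$ for the infimum and the supremum of
$\{n\mid Q_n\neq0\}$; they are $+\infty$ and $-\infty$ if $Q=0$. We use the
following textbook facts \cite[Chapter 15]{BS}: each $H^i_\fm(N)_n$ is a finitely
generated $R_0$-module, and $\reg(N)$ is an integer.

\section{Generalized regularity over a field}

\begin{ddef}[\cite{CD}]
Put $a_i(M,N):=\fin(H^i_\fm(M,N))$ and
$$
\reg_R(M,N):=\sup_i\{a_i(M,N)+i\}.
$$
\end{ddef}

The module $N$ being fixed, we abbreviate $H^i_\fm(M,N)$ to $H^i(M)$. It is zero
for $i<0$. The next lemma is well known and holds for any $R_0$.

\begin{lemma}\label{basic}
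1) If $F$ is graded free of finite rank, then
$H^i(F)\simeq\Hom_R(F,H^i_\fm(N))$, naturally in $F$. In particular,
$\fin(H^i(F))=a_i(N)-\indeg(F)$.

2) An exact sequence $0\to K\to F\to M\to0$ of finitely generated graded modules
induces a graded long exact sequence
$$
\cdots\lra H^{i-1}(K)\lra H^i(M)\lra H^i(F)\lra H^i(K)\lra\cdots .
$$
\end{lemma}

\begin{proof}
Part 1) holds because $H^i$ is an $R$-linear contravariant functor and
$H^i(R(-d))=H^i_\fm(N)(d)$.

For 2), if $M$ is generated in degrees between $e$ and $b$, then
$M_{\geq n+b}\subseteq\fm^nM\subseteq M_{\geq n+e}$. Hence
$H^i(M)=\varinjlim_n\Ext^i_R(M/M_{\geq n},N)$. As $M\mapsto M/M_{\geq n}$ is an
exact functor, the required sequence is a direct limit of long exact sequences
of Ext modules.
\end{proof}

\begin{thm}\label{field}
If $R_0$ is a field, then for every $i$,
$$
a_i(M,N)+i\leq\reg(N)-\indeg(M),
$$
with equality whenever $a_i(N)+i=\reg(N)$. In particular, $(*)$ holds.
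\end{thm}

\begin{proof}
We may suppose $M\neq0$. Set $e:=\indeg(M)$ and $\mu:=\reg(N)-e-i$, and take an
exact sequence $0\to K\to F\to M\to0$ with $F$ a minimal graded free cover of $M$.
Then $\indeg(F)=e$ and, since $K\subseteq\fm F$, $\indeg(K)\geq e+1$. Consider
$$
H^{i-1}(K)\lra H^i(M)\lra H^i(F)\lra H^i(K).
$$

We prove the inequality for all $M$ at once by induction on $i$, the case $i<0$
being trivial. The first term vanishes in degrees above $\mu$ by induction. So
does the third, which ends in degree $a_i(N)-e\leq\mu$. Hence so does $H^i(M)$.

Now that the inequality is proved, apply it to $K$. It gives $H^i(K)_\mu=0$, so
$H^i(M)_\mu\to H^i(F)_\mu$ is onto. If $a_i(N)+i=\reg(N)$, then $H^i(F)$ ends
exactly in degree $\mu$, and therefore $H^i(M)_\mu\neq0$.
\end{proof}

\section{Generalized regularity over a local ring}

When $R_0$ is not a field, a syzygy may begin in the same degree as the module,
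so we keep track of all the initial degrees. Let $(F_\bullet,\partial)$ be a
minimal graded free resolution of $M$, cut into exact sequences
$$
0\lra Z_{s+1}\lra F_s\lra Z_s\lra0,\qquad Z_0=M,\quad
Z_{s+1}\subseteq(\fm_0+\fm)F_s .
$$
Set $e_s:=\indeg(F_s)=\indeg(Z_s)$, so that $\indeg(M)=e_0\leq e_1\leq\cdots$.
Lemma \ref{basic} provides exact sequences
\begin{equation}\label{les}
H^i(Z_s)\lra H^i(F_s)\lra H^i(Z_{s+1})\lra H^{i+1}(Z_s)\lra H^{i+1}(F_s).
\end{equation}

\begin{lemma}\label{residue}
One has $a_i(M,k)=-e_i$ for $i\geq0$. Thus $\reg_R(M,k)=\sup_i\{i-e_i\}$.
\end{lemma}

\begin{proof}
Take $N=k$. As $\fm k=0$, we have $H^0=\Hom_R(-,k)$, and $H^i(F_s)=0$ for $i>0$.
By minimality the map $H^0(F_s)\to H^0(Z_{s+1})$ is zero. So \eqref{les} gives
$H^{i+1}(Z_s)\simeq H^i(Z_{s+1})$ for all $i\geq0$, and
$H^i(M)\simeq\Hom_R(Z_i,k)\simeq\Hom_R(F_i,k)$, which ends in degree $-e_i$.
\end{proof}

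\begin{lemma}\label{upper}
For all $i,s\geq0$,
$$
a_i(Z_s,N)\leq\max_{0\leq t\leq i}\{a_{i-t}(N)-e_{s+t}\}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{basic},
$a_i(Z_s,N)\leq\max\{a_i(N)-e_s,\ a_{i-1}(Z_{s+1},N)\}$. Induct on $i$.
\end{proof}

\begin{pro}\label{sharp}
Set $r:=\reg(N)$ and suppose that $c:=\reg_R(M,k)$ is an integer. Let $q$ be the
least index with $q-e_q=c$. Let $j$ be such that $a_j(N)+j=r$ and
$a_l(N)+l<r$ for $j<l<j+q$. Then
$$
\reg_R(M,N)=r+c=a_{j+q}(M,N)+j+q .
$$
\end{pro}

\begin{proof}
As $a_l(N)\leq r-l$ and $e_l\geq l-c$ for all $l$, Lemma \ref{upper} gives
\begin{equation}\label{bound}
a_i(Z_s,N)\leq r+c-i-s .
\end{equation}
The case $s=0$ says that $\reg_R(M,N)\leq r+c$. It remains to show that
$H^{j+q}(M)_\mu\neq0$ for
$$
\mu:=r+c-j-q=a_j(N)-e_q .
$$

By \eqref{bound}, $H^j(Z_{q+1})_\mu=0$, so $H^j(Z_q)_\mu\to H^j(F_q)_\mu$ is onto.
Let $g$ be a basis element of $F_q$ of degree $e_q$. Evaluation at $g$ maps
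$H^j(F_q)_\mu=\Hom_R(F_q,H^j_\fm(N))_\mu$ onto $V:=H^j_\fm(N)_{a_j(N)}\neq0$.
If $q=0$, we are done.

Suppose $q>0$. By the choice of $q$,
\begin{equation}\label{first}
e_s\geq s-c+1\quad\text{for } 0\leq s<q .
\end{equation}
In particular $e_{q-1}\geq e_q$, so $\fm F_{q-1}$ is zero in degree $e_q$, and
minimality forces $\partial g\in\fm_0(F_{q-1})_{e_q}$. The composite
$$
H^j(F_{q-1})_\mu\lra H^j(Z_q)_\mu\lra H^j(F_q)_\mu\lra V
$$
sends $\varphi\in\Hom_R(F_{q-1},H^j_\fm(N))_\mu$ to
$\varphi(\partial g)\in\fm_0V$, and $\fm_0V\neq V$ by Nakayama's lemma. The last
two arrows are onto, so the first is not. By \eqref{les},
$H^{j+1}(Z_{q-1})_\mu\neq0$.

Finally, for $0<t<q$, the choice of $j$ and \eqref{first} give
$$
\fin(H^{j+t}(F_{q-t-1}))=a_{j+t}(N)-e_{q-t-1}\leq(r-j-t-1)-(q-t-c)=\mu-1 .
$$
So \eqref{les} yields injections
$$
0\neq H^{j+1}(Z_{q-1})_\mu\hookrightarrow H^{j+2}(Z_{q-2})_\mu\hookrightarrow
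\cdots\hookrightarrow H^{j+q}(Z_0)_\mu=H^{j+q}(M)_\mu .\qedhere
$$
\end{proof}

We can now state the theorem of Chardin and Divaani-Aazar in full.

\begin{thm}\label{main}
Let $M$ and $N$ be non zero finitely generated graded $R$-modules.

1) For all $i$, $a_i(M,N)\leq\reg(N)-\indeg(M)$. When $R_0$ is a field, this
improves to $a_i(M,N)\leq\reg(N)-\indeg(M)-i$.

2) One has $0\leq\reg_R(M,k)+\indeg(M)\leq\reg_R(k,k)$.

3) When $\reg_R(M,k)<\infty$, one has $\reg_R(M,N)=\reg(N)+\reg_R(M,k)$.

4) Under the same hypothesis, $\reg_R(M,N)=a_p(M,N)+p$, where
$$
p=\min\{i\mid a_i(M,k)+i=\reg_R(M,k)\}+\max\{j\mid a_j(N)+j=\reg(N)\}.
$$

5) When $R_0$ is a field, $\reg_R(M,N)=\reg(N)-\indeg(M)=a_p(M,N)+p$ for every
$p$ with $a_p(N)+p=\reg(N)$.
\end{thm}

\begin{proof}
Part 5) and the second half of 1) are Theorem \ref{field}. The first half of 1)
is Lemma \ref{upper} with $s=0$, since $a_{i-t}(N)\leq\reg(N)$ and $e_t\geq e_0$.

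For 2) we argue as in \cite{CD}. Lemma \ref{residue} gives
$\reg_R(M,k)\geq-e_0$. If $G_\bullet$ is a minimal graded free resolution of $k$,
then $F_i\otimes_Rk\simeq\Tor_i^R(M,k)$ is a subquotient of $M\otimes_RG_i$, so
$e_i\geq e_0+\indeg(G_i)$. Hence $i-e_i+e_0\leq i-\indeg(G_i)$, and we conclude
by Lemma \ref{residue} applied to $M$ and to $k$.

For 3) and 4), apply Proposition \ref{sharp} with the largest $j$ such that
$a_j(N)+j=\reg(N)$. By Lemma \ref{residue}, $j+q=p$.
\end{proof}

\begin{remark}
Proposition \ref{sharp} is slightly more precise than part 4). For instance, if
$q\leq1$, then every $j$ at which $\reg(N)$ is attained may be used. Over a field
one has $e_s\geq e_0+s$, so that $q=0$ and $c=-\indeg(M)$. Thus parts 4) and 5)
are both special cases of the proposition.
\end{remark}

\section{Initial degrees of Ext modules}

The proof of Theorem \ref{field} uses only three properties of the functors
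$H^i$: they have long exact sequences, they vanish for $i<0$, and
$\fin(H^i(F))=a_i(N)-\indeg(F)$ for $F$ free. Moreover, it uses them only on $M$,
its syzygies and their free covers. This gives a direct proof of
\cite[3.2]{CD}.

\begin{thm}\label{ext}
Suppose that $R_0$ is a field, that $R$ is Gorenstein, and that one of the non
zero modules $M$, $N$ has finite projective dimension. Then
$$
\min_j\{\indeg(\Ext^j_R(N,M))+j\}=\reg(R)-\reg(N)+\indeg(M).
$$
\end{thm}

\begin{proof}
Let $d:=\dim R$ and $a:=a_d(R)$, so that $\reg(R)=a+d$, and let $(-)^\vee$ denote
the graded $k$-dual. The contravariant functors
$$
T^i(P):=\Ext_R^{d-i}(N,P(a))^\vee
$$
have long exact sequences as in Lemma \ref{basic} 2). Ordinary graded local
duality \cite[3.6.19]{BH} states that $T^i(R)\simeq H^i_\fm(N)$. Hence
$\fin(T^i(F))=a_i(N)-\indeg(F)$ for $F$ graded free of finite rank.

Let $P$ be $M$ or one of its syzygies. Then $T^i(P)=0$ for $i<0$. Indeed, either
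$N$ has projective dimension at most $d$, or $P$ has a finite free resolution and
hence, like $R$, has injective dimension at most $d$.

The proof of Theorem \ref{field} therefore applies to $T^i$ and shows that
$$
\max_i\{\fin(T^i(M))+i\}=\reg(N)-\indeg(M).
$$
With $j=d-i$, one has $\fin(T^i(M))+i=\reg(R)-\indeg(\Ext^j_R(N,M))-j$, and the
formula follows.
\end{proof}

Over a polynomial ring, $\reg(R)=0$ and every module has finite projective
dimension. Exchanging the names of the modules, we recover \cite[3.3]{CD}.

\begin{cor}
For non zero finitely generated graded modules $M$ and $N$ over a standard graded
polynomial ring $R$ over a field,
$$
\min_j\{\indeg(\Ext^j_R(M,N))+j\}=\indeg(N)-\reg(M).
$$
\end{cor}

\end{document}
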